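\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\sac}{\operatorname{sac}}
\newcommand{\diam}{\operatorname{diam}}
\newenvironment{subproof}{\noindent\textit{Proof: }}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Strong Arcwise Connectedness of Peano Continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A space is $n$-sac if any $n$ of its points can be visited by an arc in any prescribed order, and $\omega$-sac if this holds for every $n$. We determine the $\omega$-sac Peano continua. They are those which become a connected $2$-manifold when finitely many points are removed, and those which contain every finite graph and are separated by no finite set. Outside the first class, and so for all regular curves, the largest $n$ for which a Peano continuum is $n$-sac is polynomially equivalent to the smaller of its connectivity and the order of its largest complete minor. A Peano continuum without local cut points either embeds in a closed surface or contains every finite graph, and it is $\omega$-sac unless it is a proper subset of a closed surface. The $\omega$-sac Peano continua form a $\mathbf{\Pi}^0_3$ set.

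Primary 54F15; Secondary 05C83, 54F50, 54F65, 54H05.

Closed surface, graph minor, $k$-linked, local cut point, $n$-strongly arc connected, Peano continuum, regular curve.
\end{abstract}

\section*{Introduction}

Espinoza, Gartside, Kovan-Bakan and Mamatelashvili \cite{sac} call a space \emph{$n$-strongly arc connected} ($n$-sac) if, for all distinct points $x_1,\dots,x_n$, some arc passes through them in this order. It is \emph{$\omega$-sac} if it is $n$-sac for every $n$. They found two obstructions: a space separated by $n-2$ points is not $n$-sac, and a plane continuum is never $4$-sac. On the positive side there are closed surfaces, manifolds of higher dimension, and a rational curve which they built by adding infinitely many bridges to a plane curve of Urysohn. They also proved that the $\omega$-sac curves form a $\mathbf{\Pi}^1_2$-complete set, so that these have no useful description. The continua in that proof are not locally connected. What happens for Peano continua was left open, and they asked in particular about regular curves.

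In this paper we classify the $\omega$-sac Peano continua. Call a Peano continuum a \emph{pinched surface} if removing some finite set leaves a connected $2$-manifold without boundary. Our main result (Theorem~\ref{classification}) is this: \emph{a Peano continuum is $\omega$-sac if and only if either it is a pinched surface, or it contains every finite graph and no finite set separates it.} In the second case every finite graph can be embedded with its vertices at arbitrarily prescribed points.

The proof is quantitative. Let $\mu$ be the smaller of two numbers: the least size of a separating set, and the order of the largest complete minor. For a Peano continuum other than a pinched surface, the largest $n$ for which it is $n$-sac lies between $\mu/5$ and a fixed polynomial in $\mu$ (Theorem~\ref{numerical}). This describes the regular $n$-sac curves up to a polynomial change in $n$. We do not obtain an exact description for each fixed $n$.

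When there are no local cut points we can say more. \emph{A Peano continuum without local cut points either embeds in a closed surface or contains every finite graph} (Theorem~\ref{nolcp}). It follows that such a continuum fails to be $\omega$-sac exactly when it is a proper subset of a closed surface. We also obtain a characterization of closed surfaces by the arcs and graphs they contain, to be compared with Bing's characterization of the sphere \cite{bing}.

For finite graphs, Jung \cite{jung} and Larman and Mani \cite{lm} proved that high connectivity alone yields disjoint paths with prescribed ends. Urysohn's curve shows that this is false for continua. The closest topological results known to us concern the two extremes of planarity. Claytor \cite{claytor}, and later Thomassen \cite{tho} and Richter, Rooney and Thomassen \cite{rrt}, described the Peano continua which embed in the sphere, and Bajguz \cite{baj} embedded locally planar ones in surfaces. At the other extreme, Anderson \cite{and} showed that a locally connected curve with no local cut points and no planar open set is the Menger curve. Basso, Codenotti and Vaccaro \cite{bcv} proved a disjoint paths property under similar local hypotheses. To treat what lies between, we apply the structure theorem of Robertson and Seymour \cite{rs16} to finite graphs which approximate the continuum. Strong arc connectedness forces the `vortices' of that theorem to shrink to points. What remains is a monotone image of a surface, of the kind studied by Moore \cite{moore} and by Roberts and Steenrod \cite{rost}.

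There are six sections. Section~1 fixes notation and states the graph theory we use. Section~2 shows that both kinds of continua above are $\omega$-sac. Section~3 constructs the approximating graphs, and Section~4 proves the classification, with applications to curves, hyperspaces and $2$-complexes. Section~5 treats continua without local cut points, and Section~6 computes descriptive complexity. We end with open problems.

\section{Preliminaries}

In this section we fix notation and collect some tools. For background see \cite{nad} on continua and \cite{die,mt} on graphs.

Throughout, $X$ is a nondegenerate Peano continuum with metric $d$. Its connected open subsets are arcwise connected, and each subcontinuum has arbitrarily small connected open neighborhoods. A set is \emph{$\delta$-separated} if its points are at mutual distance at least $\delta$. A \emph{closed surface} $\Sigma$ is a compact connected $2$-manifold without boundary, and its \emph{Euler genus} is $2-\chi(\Sigma)$. The Euler genus of a graph is the least Euler genus of a closed surface in which it embeds.

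Graphs are finite and simple. A \emph{graph in $X$} is a subspace homeomorphic to a graph. We treat it combinatorially by choosing enough vertices. A $K_t$ minor is given by $t$ disjoint connected subgraphs, the \emph{branch sets}, any two joined by an edge. Let $\eta(X)$ be the supremum of those $t$ for which some graph in $X$ has a $K_t$ minor. Let $\kappa(X)$ be the least size of a finite set which separates $X$, or $\infty$ if there is none. Let $\sac(X)$ be the supremum of those $n$ for which $X$ is $n$-sac.

For a graph $H$, a space is \emph{$H$-linked} if every injection of $V(H)$ into it extends to an embedding of $H$. When $H$ is a path with $n$ vertices this means $n$-sac. When $H$ consists of $k$ disjoint edges we say \emph{$k$-linked}. A set of vertices, of even size, is \emph{linked} in a graph if, however it is split into pairs, there are disjoint paths joining the pairs.

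\begin{lemma}\label{basic}
If $X$ is $2k$-sac then it is $k$-linked. If $X$ is $k$-linked then $\kappa(X)\ge k$, and $X\setminus F$ is $(k-|F|)$-linked whenever $|F|<k$.
\end{lemma}
\begin{proof}
For the first statement, visit the pairs one after another. For the second, pair each point of $F$ with a new point; the arcs for the remaining pairs then miss $F$. In particular $X\setminus F$ is connected.
\end{proof}

\begin{lemma}\label{menger}
Let $O\subseteq X$ be open and connected, and separated by no set of fewer than $r$ points. Let $T\subseteq O$ have $r$ points, and let $S\subseteq O\setminus T$ have one point or $r$ points. Then $O$ contains $r$ arcs from $S$ to distinct points of $T$ which are disjoint, apart from their common end when $|S|=1$.
\end{lemma}
\begin{proof}
Attach to $O$ a star with center $c$ and leaves $T$. If $|S|=1$ let $c'$ be its point, and otherwise attach a star with center $c'$ and leaves $S$. No set of fewer than $r$ points separates $c$ from $c'$. By the $n$-arc theorem \cite{zip,why}, valid in connected, locally connected, locally compact metric spaces, there are $r$ arcs from $c$ to $c'$ which meet only at their ends. Remove the stars.
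\end{proof}

A union of two arcs need not be a graph. The next lemma gets round this.

\begin{lemma}\label{addarc}
Let $\Gamma$ be a graph in $X$, and let $x\ne y$ lie in a connected open set $V$. There is an arc $\gamma\subseteq V$ from $x$ to $y$ such that $\Gamma\cup\gamma$ is a graph.
\end{lemma}
\begin{proof}
Take any arc $\alpha\subseteq V$ from $x$ to $y$. Choose $\delta>0$ so that points of $\Gamma\cap\alpha$ at distance less than $\delta$ can be joined in $\Gamma\cap V$. Cut $\alpha$ into finitely many subarcs of diameter less than $\delta$. In each subarc that meets $\Gamma$, replace the part between its first and last points in $\Gamma$ by a path in $\Gamma\cap V$. The finitely many pieces of $\alpha$ that remain meet $\Gamma$ and each other at most in their ends, so together with $\Gamma$ they form a graph. Let $\gamma$ be an arc inside the new path.
\end{proof}

We now state what we need about graph minors. A \emph{separation} of a graph is a pair $(A,B)$ of sets covering the vertices, with no edge from $A\setminus B$ to $B\setminus A$. Its \emph{order} is $|A\cap B|$.

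\begin{theorem}[Robertson and Seymour {\cite[Section 5]{rs13}}]\label{rslink}
Let $Z$ be a set of $2q$ vertices in a graph which has a $K_s$ minor with $s\ge 3q$. Suppose there is no separation $(A,B)$ of order less than $2q$ with $Z\subseteq A$ and some branch set inside $B\setminus A$. Then $Z$ is linked.
\end{theorem}

In a tree-decomposition, the \emph{adhesion sets} are the intersections of adjacent bags. The \emph{torso} of a bag is the graph it induces, with each adhesion set in it made complete. A graph $J$ is \emph{$a$-nearly embeddable} if it has a set $A$ of at most $a$ \emph{apex} vertices such that $J-A=J^0\cup J^1\cup\dots\cup J^s$, where $s\le a$ and the following hold.
\begin{enumerate}
\item[(1)] $J^0$ is embedded in a closed surface of Euler genus at most $a$, and the graphs $J^1,\dots,J^s$, called \emph{vortices}, are pairwise disjoint.
\item[(2)] The surface contains disjoint closed discs, one for each vortex. The disc for $J^i$ meets $J^0$ exactly in $V(J^0)\cap V(J^i)$. These vertices lie on its boundary circle, the \emph{cuff}.
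\item[(3)] Each vertex $u$ on the cuff of $J^i$ has a set $B(u)\subseteq V(J^i)$ with $u\in B(u)$ and $|B(u)|\le a$. Each edge of $J^i$ has both ends in some $B(u)$. For each vertex $v$ of $J^i$, the vertices $u$ with $v\in B(u)$ form a nonempty interval in the cyclic order of the cuff.
\end{enumerate}
We write $W$ for the set of all vertices of vortices. Thus $J-A-W$ is a subgraph of $J^0$.

\begin{theorem}\label{structure}
(1) {\rm(Robertson and Seymour \cite{rs16})} For every $t$ there is an $a$ such that every graph with no $K_t$ minor has a tree-decomposition whose torsos are $a$-nearly embeddable.

(2) {\rm(Gorsky, Seweryn and Wiederrecht \cite{gsw})} One can take $a$ bounded by a polynomial in $t$.

(3) {\rm(Joret and Wood \cite{jw})} For every $a$ there is an $h=O(a^{3/2})$ such that no $(2a+1)$-nearly embeddable graph has a $K_h$ minor.
\end{theorem}

Part (2) is used only to make our bounds polynomial. Whenever $t$ is given, $a$ and $h$ denote the numbers above, and $m=h(h-1)$. Apex vertices alone show that $h>2a+1$, so $m>a+1$.

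\section{Sufficient Conditions}

In this section we prove that the two kinds of continua in the classification are $\omega$-sac.

\begin{prop}\label{clique}
Let $H$ be a graph with $n$ vertices, $q\ge1$ edges and no isolated vertex. If $\kappa(X)\ge 4q+n$ and $\eta(X)\ge 4q+n$, then $X$ is $H$-linked.
\end{prop}
\begin{proof}
Let $x_1,\dots,x_n$ be the prescribed points. Take a graph in $X$ with a $K_{4q+n}$ minor, make those $x_i$ which lie on it into vertices, and delete them. This leaves a graph $\Gamma_0$ which misses every $x_i$ and has a $K_{4q}$ minor. Pick vertices $y_1,\dots,y_{4q}$, one in each branch set. For each $i$ apply Lemma~\ref{menger} to $S=\{x_i\}$, with $T$ consisting of the $y_j$ and the other prescribed points. We get arcs $\alpha_{ij}$ from $x_i$ to $y_j$ which miss the other prescribed points and which, for fixed $i$, meet only at $x_i$. Call such a family a \emph{fan}.

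We arrange that the fans lie in one graph. Add to $\Gamma_0$ short initial subarcs of the $\alpha_{ij}$, forming disjoint stars that miss $\Gamma_0$. The rest of $\alpha_{ij}$ lies in a connected open set $V_{ij}$ which misses all the prescribed points, and misses $\alpha_{ij'}$ and $V_{ij'}$ for $j'\ne j$. Replace these remainders, one at a time, by arcs in $V_{ij}$ given by Lemma~\ref{addarc}. The result is a graph $\Gamma\supseteq\Gamma_0$ containing a fan at each $x_i$. Subdivide it so that no two $x_i$ are adjacent.

Replace each $x_i$ by as many copies as its degree in $H$, each adjacent to all neighbors of $x_i$. Let $Z$ be the set of these $2q$ copies. Suppose $(A,B)$ is a separation of order less than $2q$, with $Z\subseteq A$ and some branch set inside $B\setminus A$. Some copy lies in $A\setminus B$. Fewer than $2q$ paths of its fan meet $A\cap B$, and fewer than $2q$ branch sets do. So some path of the fan, together with the branch set in which it ends, lies in $A\setminus B$. This is impossible, as any two branch sets are adjacent. By Theorem~\ref{rslink}, $Z$ is linked. Pair the copies according to the edges of $H$, join the pairs, and identify the copies of each $x_i$ again.
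\end{proof}

\begin{prop}\label{pinched}
Every pinched surface is $\omega$-sac.
\end{prop}
\begin{proof}
Let $F$ be finite with $M=X\setminus F$ a connected $2$-manifold. We first check that if $T\subseteq X$ is a finite union of disjoint arcs, then $M\setminus T$ is connected. Use \v{C}ech cohomology mod $2$. Since $H^1(T)=0$, the composite
\[
H^0(F)\to H^0(T\cap F)\to H^1(T,T\cap F)=H^1_c(T\cap M)
\]
is onto. It factors through $H^1(X,F)=H^1_c(M)$, so $H^1_c(M)\to H^1_c(T\cap M)$ is onto. Hence $H^2_c(M\setminus T)$ injects into $H^2_c(M)=\mathbb Z_2$, and $M\setminus T$ is connected.

Let $x_1,\dots,x_n$ be distinct. No finite set separates $X$, so by Lemma~\ref{menger} each $x_i$ is an interior point of an arc $\alpha_i$. Shorten these arcs so that they are disjoint and end in $M$, and let $T$ be their union. By the Schoenflies theorem their ends are accessible from $M\setminus T$. So we can join the last point of $\alpha_1$ to the first point of $\alpha_2$ by an arc with interior in $M\setminus T$. We now have $n-1$ disjoint arcs, and can repeat the step until one arc remains.
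\end{proof}

\section{Approximations}

In this section we approximate $X$ by graphs, and show that they can be chosen nearly embeddable when $\eta(X)$ is finite and $\kappa(X)$ is large.

Let $Y\subseteq X$ be open and connected. An \emph{$\varepsilon$-approximation} of $Y$ is an abstract graph $J$ whose vertices are points of $Y$, adjacent vertices being at distance at most $\varepsilon$, together with a connected subgraph $C^*$ for each nonempty connected $C\subseteq Y$. We call $C^*$ the \emph{shadow} of $C$, and require that:
\begin{enumerate}
\item[(1)] $C^*$ contains every vertex which lies in $C$;
\item[(2)] the Hausdorff distance between $C$ and $V(C^*)$ is at most $\varepsilon$;
\item[(3)] if $C$ meets $D$ then $C^*$ meets $D^*$.
\end{enumerate}
The diameter of a subgraph is that of its vertex set in the metric $d$, and $J[O]$ is the subgraph induced by the vertices in $O$. If we contract disjoint connected subgraphs of diameter at most $\delta$, each to one of its vertices, we get an $(\varepsilon+2\delta)$-approximation. We also note:
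\begin{itemize}
\item[$(*)$] If $\varepsilon<\delta/(2N)$, a connected subgraph of diameter at least $\delta$ has a vertex at distance at least $\delta/(4N)$ from any $N$ given points.
\end{itemize}
Otherwise the subgraph is covered by $N$ balls of radius $\delta/(4N)$, and its diameter is at most $N(\delta/(2N)+\varepsilon)<\delta$.

An \emph{$\varepsilon$-frame} of $Y$ is a graph $\Gamma=\bigcup_{U\in\mathcal U}\Gamma_U$ in $Y$ of the following kind. The family $\mathcal U$ is a finite cover of $Y$ by nonempty connected open subsets of diameter less than $\varepsilon$. Each $\Gamma_U$ is a nonempty connected subgraph contained in $U$, and $\Gamma_U$ meets $\Gamma_{U'}$ whenever $U$ meets $U'$. A frame is connected, and is an $\varepsilon$-approximation with
\[
C^*=\bigcup\{\Gamma_U: U\cap C\ne\emptyset\}.
\]
Here, as a subspace, $C^*$ contains $C\cap\Gamma$ and lies within $\varepsilon$ of $C$.

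\begin{lemma}\label{frames}
Let $F$ be finite, possibly empty, with $Y=X\setminus F$ connected. For every $\varepsilon>0$, every graph in $Y$ is contained in an $\varepsilon$-frame of $Y$.
\end{lemma}
\begin{proof}
Choose $r<\varepsilon/2$ so that the open balls $B(p,r)$, for $p\in F$, are disjoint and none contains $Y$. Each component of $B(p,r)\setminus\{p\}$ is open and has a boundary point in $Y$, necessarily at distance $r$ from $p$. So a component which meets $B(p,r/2)$ meets the compact set $\{x:d(x,p)=r/2\}$, and only finitely many components do so. These cover $B(p,r/2)\setminus\{p\}$. The part of $Y$ outside the balls $B(p,r/2)$ is compact. Hence a suitable cover $\mathcal U$ exists.

Subdivide the given graph so that each edge and isolated vertex lies in a member of $\mathcal U$, and assign it to such a member. Mark a point in each nonempty $U\cap U'$, allowing $U=U'$. For each $U$ in turn, use Lemma~\ref{addarc} to join, inside $U$, the points marked for $U$ and the pieces assigned to $U$. Let $\Gamma_U$ be the union of these points, pieces and arcs.
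\end{proof}

\begin{lemma}\label{uniform}
Let $O\subseteq Y\subseteq X$ be open and connected, let $Q\subseteq O$ be compact, and let $\delta>0$ and $r\ge1$. For all small enough $\varepsilon$, every $\varepsilon$-approximation $J$ of $Y$ has the following properties.

(1) If $O$ is $r$-linked, then every $\delta$-separated set of $2r$ vertices in $Q$ is linked in $J[O]$.

(2) If no set of fewer than $r$ points separates $O$, then any two connected subgraphs of $J[Q]$ of diameter at least $\delta$ are joined by $r$ disjoint paths in $J[O]$. Every tree-decomposition of $J[O]$ whose adhesion sets have size less than $r$ has a bag meeting all such subgraphs.
\end{lemma}
\begin{proof}
(1) The $\delta$-separated tuples $(s_1,t_1,\dots,s_r,t_r)$ from $Q$ form a compact set. Given one, join each $s_i$ to $t_i$ by disjoint arcs in $O$. Enlarge the arcs to connected open sets $O_i$ whose closures are disjoint and lie in $O$. The same sets serve for all nearby tuples, so finitely many such systems serve for all tuples. For small $\varepsilon$, the shadows $O_i^*$ in each system are disjoint connected subgraphs of $J[O]$. If $s_i$ and $t_i$ are vertices, they lie in $O_i^*$.

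(2) By $(*)$ we can pick $r$ vertices from each of the two subgraphs so that the $2r$ vertices are $\delta/(8r)$-separated. The argument for (1), with Lemma~\ref{menger} supplying the arcs, gives the paths. The bags meeting a connected subgraph form a subtree. If two of our subgraphs had disjoint subtrees, an adhesion set would meet all $r$ paths between them. So the subtrees meet pairwise, and therefore have a common node.
\end{proof}

\begin{prop}\label{nearly}
If $\eta(X)<t$ and $\kappa(X)\ge h$, then $X$ has $a$-nearly embeddable $\varepsilon_n$-approximations $J_n$ with $\varepsilon_n\to0$.
\end{prop}
\begin{proof}
Take a $1/n$-frame $\Gamma_n$ of $X$, and decompose it by Theorem~\ref{structure}. Adhesion sets are complete in the torsos, so they have fewer than $h$ vertices. By Lemma~\ref{uniform}(2), with $Q=O=X$, we can choose bags $B_n$ so that the largest diameter of a component of $\Gamma_n-B_n$ tends to $0$. Contract each component into one of its neighbors in $B_n$, and call the result $J_n$. All neighbors of a component lie in one adhesion set. So $J_n$ is a spanning subgraph of the torso of $B_n$, and is $a$-nearly embeddable.
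\end{proof}

Write $A_n$ and $W_n$ for the apex and vortex vertices of $J_n$. To find a graph $K\subseteq X$ as a minor of $J_n$, we use the following notation. We may assume $K$ has no isolated vertices. Cut each edge $e$ into three subarcs. Let $C_e$ be the middle one, and let $C_v$ be the union of those containing the vertex $v$. Then:
\begin{itemize}
\item[$(**)$] If $D_v$ and $D_e$ are connected subgraphs of some graph, where $D_v$ meets $D_e$ whenever $v$ is an end of $e$ and all other pairs are disjoint, then $K$ is a minor of their union.
\end{itemize}

\section{Surfaces}

In this section we prove that a highly linked Peano continuum with no large complete minor is a pinched surface, and deduce the classification. We start with a version of the obstruction that keeps a disc from being $4$-sac.

\begin{lemma}\label{vortex}
No $m$ vertices of one vortex of an $a$-nearly embeddable graph are linked in that graph. The same holds for $m$ vertices on the boundary of one face of a graph cellularly embedded in a closed surface of Euler genus at most $a$.
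\end{lemma}
\begin{proof}
Call the vertices $v_1,\dots,v_m$. We show that, after reordering them, we can add a new path $w_1\cdots w_m$ and the edges $w_jv_j$ so that the graph is $(2a+1)$-nearly embeddable. For a face, order the $v_j$ along the boundary walk and draw the new part inside the face. For a vortex, list the cuff vertices in order as $u_1,\dots,u_\ell$, and arrange that $v_j\in B(u_{i(j)})$ with $i(1)\le\dots\le i(m)$. Put $i(m+1)=i(m)$, and add $w_j$ to $B(u_i)$ for $i(j)\le i\le i(j+1)$. The set $B(u_i)$ gains at most $a$ vertices $w_j$ with $i(j)=i$, and at most one other.

Cut the new path into $h$ subpaths with $h-1$ vertices each. Pair off the $w_j$ so that there is one pair between every two subpaths. If the $v_j$ were linked, disjoint paths for the corresponding pairs would give a $K_h$ minor, contrary to Theorem~\ref{structure}(3).
\end{proof}

\begin{theorem}\label{main}
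For every $t$ there is a $k$, bounded by a polynomial in $t$, such that every $k$-linked Peano continuum $X$ with $\eta(X)<t$ is a pinched surface.
\end{theorem}
\begin{proof}
Let $k=(a+1)m$. By Lemma~\ref{basic}, $\kappa(X)\ge k\ge h$.

\begin{claim}\label{c1}
There is a set $F$ of at most $am$ points such that every graph in $Y=X\setminus F$ has Euler genus at most $a$.
\end{claim}
\begin{subproof}
Take $J_n$ from Proposition~\ref{nearly}, and fix $\delta>0$. By Lemma~\ref{uniform}(1), for large $n$ every $\delta$-separated set of $m$ vertices of $J_n$ is linked. By Lemma~\ref{vortex} no vortex contains such a set. So a $\delta$-separated subset of $A_n\cup W_n$ has at most $a+a(m-1)=am$ points. Pass to a subsequence along which $A_n\cup W_n$ converges in the Vietoris topology to a compact set $F$, possibly empty. As $\delta$ was arbitrary, $|F|\le am$.

Let $K$ be a graph in $Y$. For large $n$ the shadows $C_v^*$ and $C_e^*$ satisfy the hypothesis of $(**)$ and miss $A_n\cup W_n$. So $K$ is a minor of $J_n^0$.
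\end{subproof}

By Lemma~\ref{basic}, $Y$ is connected and $(m/2)$-linked, and it stays connected when any $a+1$ points are removed. By Lemma~\ref{frames} there are frames $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$ of $Y$, where $\Gamma_n$ is a $1/n$-frame. Their Euler genera are nondecreasing, so are eventually equal to some $g\le a$. We ignore the earlier terms.

An embedding of a connected graph with least possible Euler genus is cellular \cite[Section 3.4]{mt}. A cellular embedding is obtained by attaching discs along closed walks, so a graph has only finitely many, up to homeomorphism of the surface. Each embedding of $\Gamma_{n+1}$ of Euler genus $g$ restricts to one of $\Gamma_n$. By K\"onig's lemma there are a closed surface $\Sigma$ of Euler genus $g$ and an injection
\[
\iota: G=\bigcup_n\Gamma_n\to\Sigma
\]
whose restriction to each $\Gamma_n$ is a cellular embedding. We do not claim that $\iota$ is continuous on $G$. An \emph{$n$-face} is a component $f$ of $\Sigma\setminus\iota(\Gamma_n)$. Its boundary is the image of a connected subgraph $\Gamma_f$ of $\Gamma_n$. Let $\theta_n$ be the largest diameter, in $X$, of a set $\iota^{-1}(\cl f)$ with $f$ an $n$-face.

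\begin{claim}\label{c2}
$\theta_n\to0$.
\end{claim}
\begin{subproof}
Fix $\delta>0$ and put $\rho=\delta/(4m+4|F|)$. Suppose $n$ is large and some $\Gamma_f$ has diameter at least $\delta$. By $(*)$ it has $m$ vertices which are $\rho$-separated and at distance at least $\rho$ from $F$. By Lemma~\ref{uniform}(1), with $O=Y$, they are linked in $\Gamma_n$. This contradicts Lemma~\ref{vortex}. As the edges of $\Gamma_n$ have diameter less than $1/n$, the subspaces $\Gamma_f$ become uniformly small.

Now let $x\in G$ with $\iota(x)\in f$, say $x\in\Gamma_N$ with $N>n$. Let $U$ be a member of the cover for $\Gamma_n$ which contains $x$. Its shadow $U^*$ in $\Gamma_N$ has diameter at most $3/n$, and contains both $x$ and a point of $\Gamma_n$. So the connected set $\iota(U^*)$ meets the boundary of $f$. Hence $x$ is within $3/n$ of $\Gamma_f$.
\end{subproof}

\begin{claim}\label{c3}
There is a continuous surjection $\varphi:\Sigma\to X$ such that $\varphi^{-1}(V)$ is connected for every connected open $V\subseteq Y$.
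\end{claim}
\begin{subproof}
For $z\in\Sigma$ let $S_n(z)$ be the union of the closed $n$-faces containing $z$, and let $Z_n(z)$ be the closure in $X$ of $\iota^{-1}(S_n(z))$. If $z$ is in more than one closed $n$-face then $z\in\iota(\Gamma_n)$, so in all cases $\diam Z_n(z)\le2\theta_n$. The nonempty compact sets $Z_n(z)$ decrease. Let $\varphi(z)$ be their unique common point. For $z'$ near $z$ we have $S_n(z')\subseteq S_n(z)$, and so $\varphi(z')\in Z_n(z)$. Thus $\varphi$ is continuous. Clearly $\varphi(\iota(x))=x$ for $x\in G$. Since $G$ is dense, $\varphi$ is onto. Note also that $\diam\varphi(\cl f)\le4\theta_n$ for every $n$-face $f$.

Let $z,z'\in\varphi^{-1}(V)$. Choose a connected open set $C$ containing $\varphi(z)$ and $\varphi(z')$, with $\cl C\subseteq V$. Take closed $n$-faces $\cl f\ni z$ and $\cl{f'}\ni z'$. For large $n$ their images lie in $C$, and the shadow $C^*$ in $\Gamma_n$ lies in $V$. Then $\Gamma_f\cup\Gamma_{f'}\subseteq C\cap\Gamma_n\subseteq C^*$. So $\cl f\cup\iota(C^*)\cup\cl{f'}$ is a connected subset of $\varphi^{-1}(V)$ containing $z$ and $z'$.
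\end{subproof}

For $y\in Y$ the fiber $\varphi^{-1}(y)$ is the intersection of a decreasing sequence of compact connected sets $\cl{\varphi^{-1}(V)}$, so it is connected. It is \emph{cellular} if each of its neighborhoods contains a closed disc having the fiber in its interior.

\begin{claim}\label{c4}
At most $g$ points of $Y$ have a fiber which is not cellular.
\end{claim}
\begin{subproof}
Suppose $E$ is a set of $g+1$ such points, and let $C=\varphi^{-1}(E)$. Each component of $\Sigma\setminus C$ has a boundary point in $C$, and so is not contained in the closed set $\varphi^{-1}(F)$. Hence it meets $\varphi^{-1}(Y\setminus E)$, which is connected by Claim~\ref{c3}. Therefore $\Sigma\setminus C$ is connected.

For $y\in E$ choose disjoint open sets $O_y\supseteq\varphi^{-1}(y)$, where no closed disc in $O_y$ has $\varphi^{-1}(y)$ in its interior. Choose a compact connected subsurface $R\subseteq\Sigma\setminus C$ whose interior contains $\Sigma\setminus\bigcup O_y$. Add to $R$ the complementary components which miss $C$. Then $\Sigma$ is obtained by attaching to $R$ disjoint compact connected surfaces with boundary $N_y\subseteq O_y$, for $y\in E$. None is a disc, so $\chi(N_y)\le0$. As $R$ has at least $g+1$ boundary circles,
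\[
2-g=\chi(R)+\sum_{y\in E}\chi(N_y)\le 2-(g+1),
\]
a contradiction.
\end{subproof}

Let $E$ now be the set of all such points, and let $y\in Y\setminus E$. Choose an open disc $D\supseteq\varphi^{-1}(y)$, and an open neighborhood $V$ of $y$ with $\cl V\subseteq Y\setminus E$ and $\varphi^{-1}(\cl V)\subseteq D$. The fibers over $\cl V$ and the remaining points of $D$ form an upper semicontinuous decomposition of the plane $D$ into compact connected sets which do not separate it. By Moore's theorem \cite{moore}, the quotient by such a decomposition is a plane. It contains $V$ as an open subset. So $X\setminus(F\cup E)$ is a $2$-manifold, and it is connected because $|E|\le a$.
\end{proof}

\begin{theorem}\label{classification}
For a Peano continuum $X$, the following are equivalent:
\begin{enumerate}
\item[(1)] $X$ is $\omega$-sac;
\item[(2)] $X$ is $k$-linked for every $k$;
\item[(3)] $X$ is a pinched surface, or $X$ contains every finite graph and no finite set separates $X$;
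\item[(4)] $X$ is a pinched surface, or $X$ is $H$-linked for every finite graph $H$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$ is Lemma~\ref{basic}. If (2) holds and $X$ is not a pinched surface, then $\kappa(X)=\infty$ by Lemma~\ref{basic} and $\eta(X)=\infty$ by Theorem~\ref{main}. By Proposition~\ref{clique}, $X$ is $K_n$-linked for all $n$, which gives (3) and (4). The same proposition gives $(3)\Rightarrow(4)$. Finally, $(4)\Rightarrow(1)$ follows from Proposition~\ref{pinched} and the case of paths.
\end{proof}

\begin{theorem}\label{numerical}
There is an absolute constant $c$ such that, if $X$ is a Peano continuum other than a pinched surface and $\mu=\min\{\kappa(X),\eta(X)\}$, then
\[
\mu/5\le\sac(X)\le(\mu+1)^c .
\]
\end{theorem}
\begin{proof}
For a path with $n$ vertices, Proposition~\ref{clique} shows that $\mu\ge5n-4$ implies $n$-sac. This gives the lower bound. If $\mu$ is finite, take $k$ from Theorem~\ref{main} for $t=\mu+1$, increased if necessary so that $k\ge t$. If $X$ were $2k$-sac, then both $\kappa(X)$ and $\eta(X)$ would be at least $t$. So $\sac(X)<2k$.
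\end{proof}

A curve is one-dimensional, so it is never a pinched surface. Regular curves are locally connected. Hence we have:

\begin{cor}
A locally connected curve is $\omega$-sac if and only if it contains every finite graph and no finite set separates it. The bounds of Theorem~\ref{numerical} hold for all locally connected curves, and in particular for all regular curves.
\end{cor}

The next corollary answers the question in \cite{sac} about hyperspaces of locally connected continua, and the $\omega$-sac case of the question there about $2$-complexes.

\begin{cor}
(1) For a Peano continuum $X$, the hyperspace $2^X$ is $\omega$-sac. So is $\mathcal C(X)$, unless $X$ is an arc or a circle, when $\sac(\mathcal C(X))=3$.

(2) A connected finite simplicial $2$-complex is $\omega$-sac if and only if no finite set separates it, and either some edge lies in at least three triangles or every edge lies in exactly two.
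\end{cor}
\begin{proof}
(1) We use standard facts from \cite{in}. The space $2^X$ is a Hilbert cube. The space $\mathcal C(X)$ is a Peano continuum, and no finite set separates it \cite{kra}. It is a disc if $X$ is an arc or a circle. Otherwise $X$ contains a triod, so $\mathcal C(X)$ contains a $3$-cell, and hence every graph.

(2) Assume no finite set separates the complex, so every edge lies in a triangle. Three triangles on a common edge contain every graph. If there is no such edge, the complement of the vertices embeds in a closed surface, so $\eta$ is finite. In that case the complex is a pinched surface exactly when no edge lies in just one triangle.
\end{proof}

\section{Continua without Local Cut Points}

A point $p$ is a \emph{local cut point} if it separates some connected open neighborhood of $p$. If there are none, then no finite set separates any connected open set. In this section we make no linking hypothesis, so the vortices need not shrink. We show instead that they can be avoided. The argument for part (1) of the next lemma is well known; compare \cite{grohe}.

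\begin{lemma}\label{avoid}
For every $a$ there is a $b$ such that the following hold for every $a$-nearly embeddable graph $J$ with no apex vertices.

(1) If every edge has an end in $W$, then $J$ has a tree-decomposition whose bags have size at most $b$.

(2) If $L$ is a subgraph of $J$, and $D,D'$ are distinct components of $L-W$, then some set of at most $b$ vertices meets every path in $L$ from $D$ to $D'$.
\end{lemma}
\begin{proof}
(1) Add to $J^0$ the cuffs, as cycles, and a vertex inside each disc adjacent to all vertices of its cuff. Every vertex which is not isolated is within two steps of a new vertex. So any two vertices in the same component are joined by a path of length less than $5a$. By Eppstein's theorem \cite{epp}, the tree-width of a connected graph is bounded in terms of its genus and its diameter in the path metric. In a tree-decomposition of bounded width, delete the new vertices and replace each cuff vertex $u$ by $B(u)$. This is a tree-decomposition of $J$, because the vertices $u$ with a given vertex in $B(u)$ form a connected subgraph of a cuff.

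(2) Call a vertex of $W$ an \emph{attachment} if it is adjacent to $D$ in $L$. Attachments lie on cuffs. Let $\widehat D$ consist of $D$ and one edge of $L$ from $D$ to each attachment. Remove $\widehat D$ and the closed discs from the surface, and let $R$ be the component of the remainder which contains $D'$. Call the components of the cuffs, with the attachments removed, \emph{gaps}. Each gap borders exactly one component of the remainder. Call it \emph{exposed} if this component is $R$.

Suppose one cuff has $r\ge2$ exposed gaps. Draw a tree in $R$, and a tree in the disc, each joined to all $r$ gaps. We see a $K_{3,r}$ minor in the surface. On one side are $D$ and the two trees, and on the other are the $r$ gaps, each with its initial endpoint. The Euler genus of $K_{3,r}$ is at least $(r-2)/2$, so $r\le2a+2$. Let $S$ be the union of the sets $B(u)$, for $u$ an endpoint of an exposed gap. Then $|S|\le4a^2(a+1)$.

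Let $Z$ consist of the vertices drawn in $R$, together with the sets $B(u)$ for $u$ in an exposed gap. Then $Z$ contains $D'$, and $Z\cup S$ misses $D$. So it suffices to show that every edge $vw$ of $L$ with $v\in Z\setminus S$ has $w\in Z\cup S$.

If $v\in W$, the interval $\{u:v\in B(u)\}$ meets an exposed gap and misses its endpoints, so it lies in that gap. This settles the case of an edge in a vortex. It also shows that if $v$ is on a cuff, then $v$ is in an exposed gap. Now let $vw$ be an edge of $J^0$. Then $v$ lies in $R$ or in an exposed gap, so $v$ is not adjacent to $D$ in $L$. Hence $w\notin D$, and the interior of the edge lies in $R$. So $w$ lies in $R$, or is a cuff vertex in $\cl R$. Since $\widehat D$ has only one edge at each attachment, a cuff vertex in $\cl R$ lies in an exposed gap or is an endpoint of one. In each case $w\in Z\cup S$.
\end{proof}

\begin{theorem}\label{nolcp}
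Let $X$ be a Peano continuum without local cut points. Then either $X$ embeds in a closed surface, or $X$ is $H$-linked for every finite graph $H$.
\end{theorem}
\begin{proof}
We have $\kappa(X)=\infty$, so by Proposition~\ref{clique} we may assume $\eta(X)<t$ for some $t$. Take $J_n$ from Proposition~\ref{nearly}, and $b$ from Lemma~\ref{avoid}. Pass to a subsequence along which $A_n$ converges to a finite set $F$, and let $Y=X\setminus F$. A set with closure in $Y$ misses $A_n$ for all large $n$.

\begin{claim}\label{c5}
Let $O$ be nonempty, open and connected, with $\cl O\subseteq Y$. There is a $\delta>0$ such that, for all large $n$, some component of $J_n[O]-W_n$ has diameter at least $\delta$.
\end{claim}
\begin{subproof}
If not, then along a subsequence the diameters of these components tend uniformly to $0$. Contract each to one of its vertices. We get approximations $J_n'$ of $X$ which become arbitrarily fine. The graph $J_n'[O]$ is a subgraph of the graph obtained from $J_n-A_n$ by making the same contractions and deleting the vertices outside $O\cup W_n$. By Lemma~\ref{avoid}(1) it has a tree-decomposition with bags of size at most $b$.

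Fix $b+1$ disjoint arcs in $O$. For large $n$ their shadows in $J_n'$ are disjoint, lie in a fixed compact subset of $O$, and have diameters bounded below. By Lemma~\ref{uniform}(2) one bag meets them all, which is impossible.
\end{subproof}

\begin{claim}\label{c6}
Every graph $K$ in $Y$ has Euler genus at most $a$.
\end{claim}
\begin{subproof}
Enlarge the sets $C_v$ and $C_e$ to connected open sets $O_v$ and $O_e$ with closures in $Y$, keeping disjoint sets disjoint. For each end $v$ of each edge $e$, choose a nonempty connected open set $O_{ve}$ with closure in $O_v\cap O_e$. By Claim~\ref{c5}, for large $n$ each $J_n[O_{ve}]-W_n$ has a component $P_{ve}$ of diameter at least $\delta$, where $\delta>0$ does not depend on $n$.

Fix $v$. By Lemma~\ref{uniform}(2), for large $n$ any two of the $P_{ve}$ are joined by $b+1$ disjoint paths in $J_n[O_v]$. By Lemma~\ref{avoid}(2) they lie in the same component $D_v$ of $J_n[O_v]-W_n$. Likewise, for fixed $e$, both subgraphs $P_{ve}$ lie in one component $D_e$ of $J_n[O_e]-W_n$. By $(**)$, $K$ is a minor of $J_n^0$.
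\end{subproof}

\begin{claim}\label{c7}
Every point $p\in X$ has a neighborhood which embeds in the plane.
\end{claim}
\begin{subproof}
Suppose $p$ does not. It has arbitrarily small connected open neighborhoods $U$ such that $\cl U$ is a Peano continuum \cite[Chapter VIII]{nad}. No point separates $U$, so none separates $\cl U$. By Claytor's theorem \cite{claytor,tho}, a Peano continuum without cut points embeds in the sphere unless it contains $K_5$ or $K_{3,3}$. So every open neighborhood $N$ of $p$ contains a nonplanar graph $K$.

We can choose $K$ to miss $p$. Indeed, if $p\in K$, make it a vertex, and take a connected open set $V\subseteq N$ containing $p$ with $V\cap K\subseteq C_p$. Shorten the edges at $p$ so that they end in $V\setminus\{p\}$. This set is connected, so by Lemma~\ref{addarc} we can join the new ends inside it. The new graph misses $p$ and has $K$ as a minor.

Hence $Y$ contains $a+1$ disjoint nonplanar graphs. Euler genus is additive over components \cite[Section 4.4]{mt}, so their union contradicts Claim~\ref{c6}.
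\end{subproof}

By the theorem of Bajguz \cite{baj}, a Peano continuum with the property in Claim~\ref{c7} embeds in a closed surface.
\end{proof}

\begin{cor}
Let $X$ be a Peano continuum without local cut points.

(1) $X$ is $\omega$-sac if and only if it is not homeomorphic to a proper subset of a closed surface.

(2) $X$ is a closed surface if and only if it is $\omega$-sac and some finite graph does not embed in it.
\end{cor}
\begin{proof}
If $X$ embeds in no closed surface, then by Theorem~\ref{nolcp} it is $\omega$-sac and contains every graph. So suppose $X$ lies in a closed surface $\Sigma$, in which case it omits some graph. If $X=\Sigma$ then it is $\omega$-sac. Conversely, if $X$ is $\omega$-sac, then by Theorem~\ref{classification} there is a finite $F$ such that $X\setminus F$ is a $2$-manifold. This set is closed in $\Sigma\setminus F$, and open by invariance of domain. Hence $X=\Sigma$.
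\end{proof}

\section{Complexity}

The standard for a simple characterization in \cite{sac} is that it quantifies only over countable sets. In this section we show that the $\omega$-sac property meets this standard for Peano continua. Let $\mathcal C(\R^N)$ be the hyperspace of subcontinua of $\R^N$. We use the theorem of Kuratowski and Mazurkiewicz that the Peano continua form a $\mathbf{\Pi}^0_3$-complete subset of it for $N\ge2$; see \cite{dm}.

\begin{theorem}
The set of $\omega$-sac Peano continua is a $\mathbf{\Pi}^0_3$ subset of $\mathcal C(\R^N)$. It is $\mathbf{\Pi}^0_3$-complete for $N\ge5$.
\end{theorem}
\begin{proof}
Let $P(k,\delta,\varepsilon)$ be the set of continua $K$ with this property: whenever $s_1,t_1,\dots,s_k,t_k\in K$ are at mutual distance greater than $\delta$, there are subcontinua $K_i\ni s_i,t_i$ of $K$ at mutual distance at least $\varepsilon$. This set is closed. Indeed, such a tuple in a limit continuum is a limit of such tuples, and the corresponding subcontinua converge along a subsequence.

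A Peano continuum is $k$-linked if and only if, for every rational $\delta>0$, it belongs to $P(k,\delta,\varepsilon)$ for some rational $\varepsilon>0$. One direction is the compactness argument in Lemma~\ref{uniform}. For the other, enlarge the $K_i$ to disjoint connected open sets and take arcs in them. By Theorem~\ref{classification}, our set is the intersection of the set of nondegenerate Peano continua with
\[
\bigcap_{k}\bigcap_{\delta}\bigcup_{\varepsilon}P(k,\delta,\varepsilon),
\]
and so it is $\mathbf{\Pi}^0_3$.

For completeness use the continuous map $K\mapsto K\times[0,1]^3$ on $\mathcal C(\R^2)$. The product is locally connected if and only if $K$ is. It contains every graph, and no finite set separates it. So it is an $\omega$-sac Peano continuum if and only if $K$ is a Peano continuum.
\end{proof}

\section*{Open Problems}

The proof above shows that the $k$-linked Peano continua form a Borel set for each $k$. The $n$-sac property for fixed $n$ is more delicate, because consecutive subarcs share an end, which may be a local cut point.
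\begin{itemize}
\item For fixed $n\ge4$, is the set of $n$-sac regular curves Borel? This is the part of the question in \cite{sac} which remains open.
\item What is the least exponent in the bound $\sac(X)=O(\mu^c)$ given by Theorem~\ref{numerical}?
\end{itemize}
Theorems~\ref{main} and~\ref{nolcp} dispose of vortices in two different ways.
\begin{itemize}
\item Describe all Peano continua $X$ with $\kappa(X)=\infty$ and $\eta(X)<\infty$. What is the topological counterpart of a vortex?
\item Can either theorem be proved without the graph minor structure theorem?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{and} R. D. Anderson, One-dimensional continuous curves and a homogeneity theorem, Ann. of Math. 68 (1958), 1--16.

\bibitem{baj} W. Bajguz, On embedding curves in surfaces, Rend. Circ. Mat. Palermo (2) Suppl. 66 (2001), 83--96.

\bibitem{bcv} G. Basso, A. Codenotti and A. Vaccaro, Surfaces and other Peano continua with no generic chains, arXiv:2403.08667.

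\bibitem{bing} R. H. Bing, The Kline sphere characterization problem, Bull. Amer. Math. Soc. 52 (1946), 644--653.

\bibitem{claytor} S. Claytor, Topological immersion of Peanian continua in a spherical surface, Ann. of Math. 35 (1934), 809--835.

\bibitem{dm} U. B. Darji and A. Marcone, Complexity of curves, Fund. Math. 182 (2004), 79--93.

\bibitem{die} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{epp} D. Eppstein, Diameter and treewidth in minor-closed graph families, Algorithmica 27 (2000), 275--291.

\bibitem{sac} B. Espinoza, P. Gartside, M. Kovan-Bakan and A. Mamatelashvili, Strong arcwise connectedness, arXiv:1209.5454.

\bibitem{gsw} M. Gorsky, M. T. Seweryn and S. Wiederrecht, Polynomial bounds for the Graph Minor Structure Theorem, arXiv:2504.02532.

\bibitem{grohe} M. Grohe, Local tree-width, excluded minors, and approximation algorithms, Combinatorica 23 (2003), 613--632.

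\bibitem{in} A. Illanes and S. B. Nadler, Jr., \emph{Hyperspaces: Fundamentals and Recent Advances}, Marcel Dekker, 1999.

\bibitem{jw} G. Joret and D. R. Wood, Complete graph minors and the graph minor structure theorem, J. Combin. Theory Ser. B 103 (2013), 61--74.

\bibitem{jung} H. A. Jung, Eine Verallgemeinerung des $n$-fachen Zusammenhangs f\"ur Graphen, Math. Ann. 187 (1970), 95--103.

\bibitem{kra} J. Krasinkiewicz, No $0$-dimensional set disconnects the hyperspace of a continuum, Bull. Acad. Polon. Sci. 19 (1971), 755--758.

\bibitem{lm} D. G. Larman and P. Mani, On the existence of certain configurations within graphs and the $1$-skeletons of polytopes, Proc. London Math. Soc. 20 (1970), 144--160.

\bibitem{mt} B. Mohar and C. Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{moore} R. L. Moore, Concerning upper semi-continuous collections of continua, Trans. Amer. Math. Soc. 27 (1925), 416--428.

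\bibitem{nad} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{rrt} R. B. Richter, B. Rooney and C. Thomassen, On planarity of compact, locally connected, metric spaces, Combinatorica 31 (2011), 365--376.

\bibitem{rost} J. H. Roberts and N. E. Steenrod, Monotone transformations of two-dimensional manifolds, Ann. of Math. 39 (1938), 851--862.

\bibitem{rs13} N. Robertson and P. D. Seymour, Graph minors. XIII. The disjoint paths problem, J. Combin. Theory Ser. B 63 (1995), 65--110.

\bibitem{rs16} N. Robertson and P. D. Seymour, Graph minors. XVI. Excluding a non-planar graph, J. Combin. Theory Ser. B 89 (2003), 43--76.

\bibitem{tho} C. Thomassen, The locally connected compact metric spaces embeddable in the plane, Combinatorica 24 (2004), 699--718.

\bibitem{why} G. T. Whyburn, On $n$-arc connectedness, Trans. Amer. Math. Soc. 63 (1948), 452--456.

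\bibitem{zip} L. Zippin, Independent arcs of a continuous curve, Ann. of Math. 34 (1933), 95--113.

\end{thebibliography}

\end{document}
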